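# Bloch Oscillations and Spiral Holonomy in Optical Quasicrystals at Arbitrarily Weak Force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an atom in a tenfold optical quasicrystal as the applied force $F$ tends to zero at fixed lattice depth. The relevant order of Bragg scattering diverges in this limit, so finite-order perturbation theory does not apply. For the symmetric attractive lattice, at every depth below an absolute threshold, we prove that there are infinitely many windows of force in which the exact Schrödinger evolution is semiclassical. The windows are indexed by Fibonacci numbers, and the pseudo-Brillouin zone shrinks by the golden ratio from each window to the next. Within them the ground state performs Bloch oscillations with period of order $1/(F|\ln F|)$ and amplitude of order $1/(F\ln^2F)$. Spiral holonomy occurs on arbitrarily small loops, arbitrarily close to the ground-state energy. For arbitrary laser phases we obtain infinitely many windows at most small depths. We also evaluate the Berry phase of every zone in the shallow-lattice limit.

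## I. Introduction

The Bragg peaks of a quasicrystal are dense in reciprocal space, so a particle of almost any momentum is close to some scattering resonance. Ultracold atoms make it possible to study the consequences with full phase coherence. Matter-wave diffraction has been observed in an eightfold optical lattice [2], and a quasiperiodic lattice with the phase control needed for transport experiments has recently been built [3].

In a crystal, weakly driven motion obeys semiclassical equations on the Brillouin zone. Spurrier and Cooper [1] proposed an analogue for shallow quasicrystals, building on work on charge density waves [4] and on numerical observations of Bloch oscillations [5]. They chose the force so that the largest gaps are followed adiabatically, while Landau-Zener tunneling removes all the others. This gives motion on a decagonal pseudo-Brillouin zone (PBZ), with a spiral holonomy at its corners. They also proposed smaller zones at higher orders of scattering. The PBZ has since been applied to quantum oscillations [6] and Chern bands [7], and a similar selection of gaps underlies a theory of pumping in quasiperiodic chains [8].

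This selection rests on counting powers of the lattice depth, supported by numerical checks. Power counting does not decide what happens in a given lattice as the force is reduced. The scattering order then diverges, energy denominators become arbitrarily small, and infinitely many neglected crossings must be controlled together. Dense avoided crossings are known to obstruct the adiabatic limit in Floquet systems [9]. The rigorous transport results that we know for multidimensional quasiperiodic continuum potentials concern motion without a force [10,11].

Here we prove that semiclassical motion recurs in infinitely many windows of force at a fixed depth, keeping every Bragg process. We use the quasiperiodic ground state, whose existence goes back to Kozlov [12], to put the Hamiltonian in a self-similar form. We then bound the total leakage through the weak crossings, and bound the retained gaps from below at unbounded scattering order. From this we derive the weak-force laws for Bloch oscillations and the spiral holonomy, and find the Berry phases. Finally we extend the fixed-depth result to arbitrary laser phases.

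## II. Model

We set $\hbar=1$, take the atomic mass to be $1/2$, and give the principal wave vectors unit length. We identify the plane with $\mathbb C$ and put $\zeta=e^{2\pi i/5}$. The potential is

$$V(\mathbf r)=-2\lambda\sum_{j=0}^4\cos(\zeta^j\cdot\mathbf r+\theta_j),\qquad \gamma=\sum_j\theta_j. \tag{1}$$

This is the model of Ref. [1] with $V_0=-16\lambda E_R$. We take $\lambda>0$, since the opposite sign amounts to $\gamma\to\gamma+\pi$.

As in that work, the states are $\sum_{n\in\Lambda}\psi(n)e^{i(k+n)\cdot\mathbf r}$, with $\Lambda=\mathbb Z[\zeta]$ and $\psi\in\ell^2(\Lambda)$. Under a force $\mathbf F=\dot k$ they obey

$$i\dot\psi=H(k)\psi,\qquad (H\psi)(n)=|k+n|^2\psi(n)-\lambda\sum_{j,\pm}e^{\pm i\theta_j}\psi(n\mp\zeta^j). \tag{2}$$

All integer relations among the $\zeta^j$ are multiples of $\sum_j\zeta^j=0$. A gauge transformation therefore sets every $\theta_j=\gamma/5$.

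### A. Scattering orders

Let $\ell(n)$ be the least number of steps from $\Omega=\{\pm\zeta^j\}$ that sum to $n$. Let $\tau=(1+\sqrt5)/2$, and let $N_0,N_1,N_2,\ldots=1,2,3,5,8,\ldots$ be the Fibonacci numbers. By induction, $\tau^m\le N_m\le N_{m+1}\le2\tau^m$ and $N_{m+1}\ge\frac32N_m$.

Write $n^*$ for the image of $n$ under $\zeta\mapsto\zeta^2$. We use three standard facts [13]. The pairs $(n,n^*)$ form a lattice in $\mathbb C^2$. For $n\ne0$, the norm $|n|^2|n^*|^2$ is a positive integer congruent to 0 or 1 modulo 5. The norm equals 1 exactly when $n=\tau^j\omega$ with $j\in\mathbb Z$ and $\omega\in\Omega$.

**Lemma 1.**

(a) For $n\neq0$, $\ell(n)\ge|n^*|\ge1/|n|$.

(b) For $m\ge0$ and $\omega\in\Omega$, $\ell(\tau^{-m}\omega)=N_m$. All shortest paths use the same steps, and one of them stays in $|n|\le4$.

(c) If $x\in\Lambda\setminus\Omega$ and $0<|x|\le1.1$, then $\ell(\tau^{-m}x)\ge N_{m+1}$.

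*Proof.* Each step changes $n^*$ by a unit vector, which gives (a).

For (b), rotate so that $\omega=1$. With $\mathcal F_{-1},\mathcal F_0,\mathcal F_1,\ldots=1,0,1,1,2,\ldots$ we have

$$\tau^{-m}=(-1)^m\left[\mathcal F_{m-1}-\mathcal F_m(\zeta+\zeta^4)\right]. \tag{3}$$

Any other representation adds a common integer to all five coefficients. Their median in (3) is zero, so (3) uniquely minimizes the sum of their absolute values. That sum is $\mathcal F_{m-1}+2\mathcal F_m=N_m$. Interleaving the three types of step in proportion keeps the path within distance 3 of the segment $[0,\tau^{-m}]$.

In (c), an $x$ of norm 1 is $\tau^{-j}\omega$ with $j\ge1$, and (b) applies. Otherwise its norm is at least 5, so $\ell(\tau^{-m}x)\ge\tau^m\sqrt5/1.1>2\tau^m$. ∎

### B. The ground state

We identify a quasiperiodic function with its Fourier coefficients, and with the operator of multiplication by it. For $b\le1$ the norm $\|u\|_b=\sum_n|u(n)|b^{-\ell(n)}$ is submultiplicative. We need the following quantitative version of Kozlov's result [12].

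**Lemma 2.** There is an absolute constant $C_0\ge1$ with the following property. For complex $\lambda$ with $C_0|\lambda|\le b\le1/2$, there is a solution of $H(0)\phi=E_{\rm gs}\phi$ such that $w=\phi^2$ has mean 1 and

$$\|\phi^{\pm1}-1\|_{b/2},\quad \|w-1\|_{b/2}\ \le\ \frac{C_0|\lambda|}{10b}\ \le\ \frac1{10}. \tag{4}$$

The function $\phi$ is independent of $b$, analytic in $\lambda$, fivefold symmetric, and real for real $\lambda$.

*Proof.* Put $b_j=(b/2)\exp(-2^{-j})$. We iterate the relation

$$(-\nabla^2+V-E^{(j)})\phi^{(j)}=U_j\phi^{(j)},$$

starting from $\phi^{(0)}=1$, $E^{(0)}=0$ and $U_0=V$. Suppose that $w_j=(\phi^{(j)})^2$ obeys $\|w_j-1\|_{b_j}\le1/2$. Let $\bar U$ be the mean of $U_j$ with weight $w_j$, and solve

$$\nabla\cdot w_j\nabla\xi=w_j(U_j-\bar U)$$

for $\xi$ of mean zero. On nonzero modes, $-\nabla\cdot w_j\nabla$ has matrix $|n|(1+B)_{nn'}|n'|$, where $B_{nn'}=(w_j-1)(n-n')\,\hat n\cdot\hat n'$ and $\hat n=n/|n|$. A Neumann series inverts $1+B$. By Lemma 1(a), each division by $|n|$ costs at most a factor $\ell(n)$. Hence $\|\xi\|_{b_{j+1}}\le C4^j\|U_j\|_{b_j}$.

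Set $\phi^{(j+1)}=\phi^{(j)}(1+\xi)$ and $E^{(j+1)}=E^{(j)}+\bar U$. Then

$$U_{j+1}=\frac{(U_j-\bar U)\xi}{1+\xi},\qquad \|U_{j+1}\|_{b_{j+1}}\le C4^j\|U_j\|_{b_j}^2.$$

If $\|V\|_{b_0}=20e|\lambda|/b$ is small enough, induction gives $\|U_j\|_{b_j}\le8^{-j}\|V\|_{b_0}$. The corrections $\xi$ then sum to $O(|\lambda|/b)$, which preserves the hypothesis on $w_j$ and gives (4) after normalization. Every step preserves analyticity, symmetry and reality. ∎

## III. Semiclassical Dynamics

### A. Levels and force windows

At *level* $m$ we write $g=\tau^{-m}$, $N=N_m$ and $N_+=N_{m+1}$. Since $g\Lambda=\Lambda$, we can label plane waves by $x=n/g\in\Lambda$. The unit vector $\phi_x=\phi\,\delta_x$ is the ground state boosted by $gx$. The PBZ of level $m$ is $g\mathcal D$, where

$$\mathcal D=\{q:|q|\le|q+\omega|\text{ for all }\omega\in\Omega\}$$

is a decagon with inradius $1/2$ and circumradius below $0.53$.

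A *protocol* is a continuous, piecewise real-analytic curve $p(s)$, $0\le s\le S$, of unit speed, that starts inside $\mathcal D$. We run it at level $m$, with a force of magnitude $F$, by setting

$$k(t)=g\,p(s),\qquad s=Ft/g.$$

Its semiclassical trajectory is $q(s)=p(s)+x(s)\in\mathcal D$. Here $x(0)=0$, and $x$ jumps by $\omega$ when $q$ crosses the edge $|q|=|q+\omega|$.

The *Bragg lines* are the lines $|q|=|q+x|$ with $0\ne x\in\Lambda$. We call a protocol *regular* if:

- its trajectory meets Bragg lines only transversally;
- it meets several at once only where $|q|<1/2$, which excludes the corners;
- its ends and break points lie on no Bragg line.

There are countably many lines and intersection points. By Sard's lemma, almost every small translate of a protocol is therefore regular.

**Theorem 1.** There are absolute constants $\lambda_0,C_1>0$ such that the following holds for every regular protocol. In each limit below there are unit vectors $u(s)$ and a real function $\Theta(s)$, both independent of $F$. Except at edge crossings, $u(s)=\phi_{x(s)}+o(1)$ up to a phase. If $p(0)=0$, then $u(0)=\phi$ exactly. Let $\psi$ solve (2) with $\psi(0)=u(0)$, and put

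$$\mathcal E=\sup_{0\le s\le S}\left\|\psi(gs/F)-e^{-i\Theta(s)/F}u(s)\right\|.$$

(a) *Fixed depth.* Let $\gamma=0$ and fix $0<\lambda<\lambda_0$. As $m\to\infty$, $\mathcal E=O(2^{-N_m})$ uniformly in the window

$$(C_1\lambda)^{2N_{m+1}}\le F\le(\lambda/50)^{2N_m}. \tag{5}$$

(b) *Fixed level.* Fix any $\gamma$ and $m\ge0$. As $\lambda\to0$, $\mathcal E\to0$ provided that

$$\lambda^{2N_{m+1}}\ln^2\lambda\ll F\ll\lambda^{2N_m}. \tag{6}$$

Part (a) is the main result. On the scale $\ln\ln(1/F)$, the windows (5) have asymptotic spacing $\ln\tau$ and fill a fraction $1-O(1/|\ln\lambda|)$ of the axis.

Part (b) with $m=0$ proves the semiadiabatic condition of Ref. [1], up to a logarithm. For larger $m$ it shows that the windows proposed there for orders $N_m,\ldots,N_{m+1}-1$ merge into a single window.

### B. Elimination of nonresonant states

Put $h(p)=g^{-2}[H(gp)-E_{\rm gs}]$. The identity $\phi(H(k)-E_{\rm gs})\phi=(k-i\nabla)\cdot w(k-i\nabla)$ gives

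$$K(p,E)\equiv\phi\,[h(p)-E]\,\phi,\qquad K_{xy}=w\big(g(x-y)\big)\left[(p+x)\cdot(p+y)-E\right]. \tag{7}$$

The level now enters only through the argument of $w$. We extend the dot product bilinearly to complex vectors $p$. We use the distance $d(x,y)=\ell(g(x-y))$ and the matrix norm

$$\|M\|_b=\sum_z b^{-\ell(gz)}\sup_{x-y=z}|M_{xy}|,$$

which is submultiplicative and dominates the operator norm. We set $\beta=b^{N_+}$.

Throughout, $o(1)$ refers to either of two limits:

- (A) $m\to\infty$, uniformly for $C_0|\lambda|\le b\le1/2$;
- (B) $m$ is fixed, while $b\to0$ and $\lambda/b\to0$.

Constants $C,c>0$ may depend on the protocol, but not on $m$, $\lambda$, $b$ or $F$.

Fix an instant $s_*$, at which $p=p_*$ and $q=q_*$. For small $\eta>0$, split $\Lambda$ into

$$Y=\{y:|p_*+y|=|q_*|\},\qquad P=\{x\notin Y:\big||p_*+x|^2-|q_*|^2\big|\le\eta\},$$

and the remainder $Z$.

The set $Y$ is finite. Indeed, if it has three points then the center of their circle lies in $\mathbb Q(\zeta)$, so the conjugates $y^*$ also lie on a circle, and the lattice property applies. That property also lets us choose $\eta$, independently of $m$, so that $|x^*-y^*|\ge4$ for all $x\in P$ and $y\in Y$. Lemma 1(a) then gives

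$$d(P,Y)\ge2N_+. \tag{8}$$

**Lemma 3.** There is an analytic function $a(\lambda)=1+O(\lambda^2)$, with $|a-1|\le1/90$, such that the following holds on a complex neighborhood of $(p_*,a|q_*|^2)$ of fixed size. Let $\langle x\rangle=\max(1,|x|)$. Then $\|\langle x\rangle K_{ZZ}^{-1}\langle x\rangle\|_b\le C$. The analytic matrices

$$J=1_Y-K_{ZZ}^{-1}K_{ZY},\qquad T=K_{YY}-K_{YZ}K_{ZZ}^{-1}K_{ZY}$$

satisfy

$$\left\|T-\operatorname{diag}\big(a(p+y)^2-E\big)\right\|_b=o(1),\qquad \|J-1_Y\|=o(1),\qquad\|\langle x\rangle J\|_b\le C. \tag{9}$$

Moreover, $KJ$ equals $T$ on $Y$, vanishes on $Z$, and is $O(\beta^2)$ on $P$.

*Proof.* First let $(p,E)$ range over any fixed bounded set. Put $R=\{x:|x|\le A\}$ and $Q=\Lambda\setminus R$, with $A$ large but fixed. By (4) and (7),

$$K_{QQ}=|x|(1+B)|x|,\qquad\|B\|_{b/2}\le1/4,$$

and $\langle x\rangle^{-1}K\langle x\rangle^{-1}$ is bounded in the same norm.

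Expand the Schur complement $M=K_{RR}-K_{RQ}K_{QQ}^{-1}K_{QR}$ in powers of $B$, as a sum over paths. Paths with more than $L$ steps, or with total $d$-length above $L$, contribute $O(2^{-L})$ to $\|M\|_b$.

Consider limit (A) with $L$ fixed. Distinct sites of $R$ have $d\ge\tau^m/2A$, so the remaining paths eventually contribute only to the diagonal. Their intermediate sites are $x+n/g$, with $n\ne0$ in a fixed finite set. These sites tend to infinity in the direction $\hat n$. Letting $m\to\infty$ and then $L\to\infty$ gives, uniformly,

$$M_{xx}\to(p+x)^2-E-\sum_{n,n'\ne0}[(p+x)\cdot\hat n]\,w(-n)\,(1+B^0)^{-1}_{nn'}\,w(n')\,[\hat n'\cdot(p+x)],$$

where $B^0_{nn'}=(w-1)(n-n')\,\hat n\cdot\hat n'$.

The sum is a quadratic form in $p+x$ with fivefold symmetry, so it equals $(1-a)(p+x)^2$. This defines $a$, and (4) gives the stated bounds on it. Thus

$$\left\|M-\operatorname{diag}\big(a(p+x)^2-E\big)\right\|_b=o(1). \tag{10}$$

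In limit (B), (10) follows directly from (4).

Near $(p_*,a|q_*|^2)$, the diagonal in (10) has modulus at least $\eta/2$ on $Z\cap R$. A second Neumann series eliminates these sites. Block inversion then gives the bounds on $K_{ZZ}^{-1}$, $T$ and $\langle x\rangle J$, and shows that $J=o(1)$ on $Z\cap R$.

On $Q$, $J$ is obtained from its values on $R$ by applying $-K_{QQ}^{-1}K_{QR}$. This matrix is $|x|^{-1}$ times one with $\|\cdot\|_b=O(|\lambda|/b)$. For $x\in Q$ and $y\in R$ we have $|x|^{-1}\le2/|x-y|\le2g\,d(x,y)$. Hence $J=O(g|\lambda|/b)=o(1)$ on $Q$. The last assertion follows from the definitions and (8). ∎

Cauchy's inequality gives the same estimates for derivatives in $p$ and $E$ on a smaller neighborhood. The number $1/a$ is the ratio of the effective mass to the bare mass.

### C. Passage through the crossings

At an edge crossing $Y=\{y_0,y_1\}$, where $y_0$ is the incoming site and $y_1-y_0\in\Omega$. By (9) and transversality, the map $(s,E)\mapsto(T_{00},T_{11})$ is locally invertible, with uniformly bounded inverse derivative. It vanishes at one point $(s_c,E_c)=(s_*,a|q_*|^2)+o(1)$. We define the *edge coupling* by

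$$\mu=T_{10}\big(p(s_c),E_c\big).$$

Let $\Delta$ be the least $|\mu|$ along the protocol, with $\Delta=1$ if no edge is crossed. Put $\varepsilon=F/g^3$.

**Lemma 4.** For real $\lambda$ and $\beta^2\le\varepsilon\le\Delta^2$, there are $u$ and $\Theta$ as in Theorem 1 with

$$\mathcal E\le C\left[\frac{\varepsilon}{\Delta^2}+\frac{\beta\,(1+|\ln\varepsilon|)}{\sqrt\varepsilon}\right]. \tag{11}$$

The square root is essential. Multiplying the neglected couplings by the elapsed time would give $\beta/\varepsilon$, which leaves no window because $N_+\le2N$.

*Proof.* By compactness, we can divide $[0,S]$ into finitely many intervals, independently of $m$, with one instance of Lemma 3 valid on each. We take the division points to include the break points and to lie on no Bragg line.

On each interval write $\psi=\exp(-iE_{\rm gs}t-i\varepsilon^{-1}\!\int E\,ds)\,\phi f$, with $E(s)$ chosen below. This phase defines $\Theta$. With primes denoting $s$ derivatives, (2) becomes

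$$i\varepsilon wf'=Kf.$$

We choose $f_0=J\mathbf c(s)$ with $\langle f_0,wf_0\rangle=1$ and $\langle f_0,wf_0'\rangle=0$, and set $u=\phi f_0$. We add the correction

$$f_1=i\varepsilon K_{ZZ}^{-1}(wf_0')_Z+J\mathbf c_1,\qquad\text{and put}\qquad \rho=i\varepsilon J^\dagger wf_0'-T\mathbf c.$$

In the choices below, $\varepsilon\mathbf c'$ and $\mathbf c_1$ are bounded. Lemma 3 and (8) then give

$$(i\varepsilon w\partial_s-K)(f_0+f_1)=(\rho-T\mathbf c_1)+i\varepsilon wf_1'+O(\beta^2).$$

Since the exact evolution is unitary, Duhamel's formula bounds the error acquired on the interval by

$$C\left[\sup\|f_1\|+\int\left(\|f_1'\|+\frac{|\rho-T\mathbf c_1|}{\varepsilon}\right)ds+\frac{\beta^2}{\varepsilon}\right]. \tag{12}$$

*Interior points.* Let $q_*$ be inside $\mathcal D$, and let $y_0$ be the occupied site. Choose $E(s)$ to solve $T_{00}=0$, and take $\mathbf c\propto\delta_{y_0}$. Then $\rho_0=0$. If $Y=\{y_0\}$, take $\mathbf c_1=0$, and (12) is $O(\varepsilon+\beta^2/\varepsilon)$.

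Otherwise, regularity implies that the differences of distinct elements of $Y$ lie outside $\Omega$ and have modulus below $1.1$. By Lemma 1(c), the off-diagonal entries of $T$, $J^\dagger wJ$ and $J^\dagger wJ'$ are $O(\beta)$, as are their derivatives. Hence $\rho$ and $\rho'$ are $O(\beta)$.

By transversality, each $T_{jj}$ with $j\ne0$ has a simple zero $s_j$, with $|T_{jj}|\ge c|s-s_j|$. Choose

$$(\mathbf c_1)_0=0,\qquad(\mathbf c_1)_j=\frac{\rho_j}{T_{jj}+i\sqrt\varepsilon}.$$

With $\Gamma=\sqrt\varepsilon+\min_j|s-s_j|$, we obtain

$$\|f_1\|\le C\Big(\varepsilon+\frac\beta\Gamma\Big),\qquad\|f_1'\|\le C\Big(\varepsilon+\frac\beta{\Gamma^2}\Big),\qquad|\rho-T\mathbf c_1|\le\frac{C\beta(\sqrt\varepsilon+\beta)}{\Gamma}.$$

Substitution in (12) gives a bound of the form (11).

*Edges.* Since $\partial_ET=-1+o(1)$, there is a unique $E(s)$ at which the lower eigenvalue of $T$ vanishes. The other eigenvalue is $\Gamma=\operatorname{tr}T$. Because $T\ge0$,

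$$\Gamma=|T_{00}|+|T_{11}|\ge c\big(|s-s_c|+|E-E_c|\big),\qquad\Gamma\ge2|T_{10}|.$$

The derivatives of $T_{10}$ are $O(b^N)$. It follows that

$$|T_{10}-\mu|\le Cb^N\Gamma,\qquad\Gamma\ge c\big(|\mu|+|s-s_c|\big). \tag{13}$$

Take $\mathbf c$ in the kernel of $T$, whose projector is $\Pi=1-T/\Gamma$. We have $E'=-\operatorname{tr}(\Pi\partial_sT)/\operatorname{tr}(\Pi\partial_ET)=O(1)$. Differentiating successively shows that $\Pi'$, $E''$ and $\mathbf c'$ are $O(\Gamma^{-1})$, and that $\Pi''$ and $\mathbf c''$ are $O(\Gamma^{-2})$.

The condition $\langle f_0,wf_0'\rangle=0$ says that $\rho\perp\mathbf c$. Thus $\mathbf c_1=\rho/\Gamma$ solves $T\mathbf c_1=\rho$ exactly. Then $f_1=O(\varepsilon/\Gamma^2)$ and $f_1'=O(\varepsilon/\Gamma^3)$. By (13), expression (12) is $O(\varepsilon/\Delta^2+\beta^2/\varepsilon)$. By (9), on each side of the edge $\mathbf c$ concentrates on the site with smaller $|p+y|$, which is $x(s)$.

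*Matching.* At a division point, the vectors $f_0$ from both sides satisfy $\|Kf_0\|=O(\beta)$, at energies $a|q|^2+o(1)$. Apply Lemma 3 at this point, where $Y=\{x(s)\}$. Take $\eta$ so small that (8) also holds for the sets $Y$ of the two adjacent intervals. Both vectors are then $O(\beta^2)$ on $P$.

The $Z$ rows of $Kf_0=O(\beta)$ give $f_0=f_0(x)J\delta_x+O(\beta)$. The remaining row gives $T=O(\beta)$, so both energies are within $O(\beta)$ of the simple root of $T$. After adjusting a constant phase, the two vectors agree to $O(\beta)$. Summing over the intervals proves (11).

Finally, $K(0,0)\delta_0=0$, so $u(0)=\phi$ when $p(0)=0$ and the first interval is centered there. ∎

### D. Size of the gaps

It remains to bound $|\mu|$ from below. At an edge crossing, put $Z_>=\{x:|p_*+x|^2>|q_*|^2+\eta\}$. For small $\eta$,

$$0<d(x,Y)<N_+\quad\Longrightarrow\quad x\in Z_>. \tag{14}$$

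Indeed, a counterexample would have $|x-y|\le1.1$ for both $y\in Y$. Lemma 1(c) would then force $x=y+\omega$ for some $y\in Y$ and $\omega\in\Omega$. But $p_*+y\in\mathcal D$, so each of these finitely many sites either belongs to $Y$ or has $|p_*+x|>|q_*|$.

**Lemma 5.** If $\gamma=0$ and $0<\lambda<\lambda_0$, then $|\mu|\ge(\lambda/25)^N$ for all large $m$.

*Proof.* Take $b=C_0\lambda$, and choose $\lambda_0\le1/10$ so that $b^{5/4}\le\lambda/50$. Let $h_X$ be the restriction of $h(p(s_c))$ to the finite connected set $X=\{x:d(x,Y)\le5N/4\}$.

At $(s_c,E_c)$, the two vectors $\psi_i=\phi J\delta_{y_i}=\phi_{y_i}+o(1)$ are asymptotically orthonormal. They obey $\|(h-E_c)\psi_i\|\le C(|\mu|+\beta^2)$. Truncating them to $X$ shows that $h_X$ has two eigenvalues within

$$\delta=C\big(|\mu|+g^{-2}b^{5N/4}\big)=o(1) \tag{15}$$

of $E_c$.

We first show that these are its two lowest eigenvalues. Put $E_>=a(|q_*|^2+\eta/2)$. The restriction of $K(p(s_c),E_>)$ to $Z_>$ is positive, because $K_{QQ}$ is positive and, by (10), so is its Schur complement.

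Let $\psi$ be a unit vector supported in $X$, subject to the two linear conditions that $f=\phi^{-1}\psi$ vanish on $Y$. By (14), the part $f_<$ of $f$ outside $Z_>$ lies at distance at least $N/4$ from $X$. Equations (4) and (7) give $\|f_<\|\le Cb^{N/4}$ and $\|Kf_<\|\le Cg^{-1}b^{N/4}=o(1)$. Therefore

$$\langle\psi,(h_X-E_>)\psi\rangle=\langle f,Kf\rangle\ge-o(1).$$

By the min-max principle, the third eigenvalue is at least $E_>-o(1)$. The two eigenvalues found above are thus the lowest ones, $E_1\le E_2$. Their real normalized eigenvectors $\chi_1,\chi_2$ span the same plane as $\phi_{y_0},\phi_{y_1}$, up to $o(1)$. Since the mean of $\phi$ is at least $0.9$,

$$W=|\chi_1(y_0)\chi_2(y_1)-\chi_1(y_1)\chi_2(y_0)|\ge1/2.$$

For $\gamma=0$ all hopping amplitudes are negative, so $\chi_1>0$ by the Perron-Frobenius theorem. We use the ground-state representation of the gap, as in Ref. [14]:

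$$g^2(E_2-E_1)=\lambda\sum_{\text{bonds }xx'}\chi_1(x)\chi_1(x')\left[\frac{\chi_2(x)}{\chi_1(x)}-\frac{\chi_2(x')}{\chi_1(x')}\right]^2. \tag{16}$$

Keep only the $N$ bonds of the path from $y_0$ to $y_1$ supplied by Lemma 1(b). Along it $|k+n|\le4.6$, while $E_{\rm gs}\ge-10\lambda$ and $E_1>0$. The eigenvalue equation therefore gives $\chi_1(x)\ge(\lambda/25)\chi_1(x')$ for neighbors on this path.

Iterating from both ends, every bond on the path has

$$\lambda\chi_1(x)\chi_1(x')\ge(\lambda/25)^N\chi_1(y_0)\chi_1(y_1).$$

The Cauchy-Schwarz inequality now gives

$$2g^2\delta\ \ge\ \frac{(\lambda/25)^NW^2}{N\chi_1(y_0)\chi_1(y_1)}\ \ge\ \frac{(\lambda/25)^N}{4N}.$$

The second term in (15) is negligible here, since $b^{5N/4}\le(\lambda/50)^N$. As $g^{-2}\ge N^2/4$, we obtain $|\mu|\ge cN(\lambda/25)^N$. ∎

To prove Theorem 1(a), take $b=C_0\lambda$ and $C_1=3C_0$. In the window (5), $\varepsilon/\Delta^2\le N^34^{-N}$, $\beta/\sqrt\varepsilon\le3^{-N_+}$ and $|\ln\varepsilon|=O(N|\ln\lambda|)$. Equation (11) gives $\mathcal E=O(2^{-N})$. ∎

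For part (b) we need the leading Taylor coefficient of $\mu(\lambda)$ for general $\gamma$. By (9), the point $(s_c,E_c)$ continues analytically to complex $\lambda$, and hence so do $\mu$ and $\psi_0=\phi J\delta_{y_0}$. At $\lambda=0$ this point is $(s_*,|q_*|^2)$. Taking $b$ to be a sufficiently large multiple of $|\lambda|$ shows that

$$\mu=O(\lambda^N),\qquad\psi_0(x)=\lambda^{d(x,y_0)}[\alpha(x)+O(\lambda)],\qquad\alpha(y_0)=1.$$

Now compare powers of $\lambda$ in $(h-E_c)\psi_0=\phi^{-1}[\mu\delta_{y_1}+O(\lambda^{2N_+})]$. For $0<d(x,y_0)<N$ this gives

$$D(x)\alpha(x)=\sum_{x'}e^{\pm i\gamma/5}\alpha(x'),\qquad D(x)=g^2\big(|p_*+x|^2-|q_*|^2\big).$$

The sum runs over neighbors $x'$ closer to $y_0$, and the sign is that of the step $\pm\zeta^j$. At $x=y_1$, the same sum is the coefficient of $\lambda^N$ in $-g^2\mu$.

By (3), all shortest paths carry the same phase. For $y_1-y_0=\pm\zeta^j$ we therefore find

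$$\mu=-\lambda^Ng^{-2}e^{\pm i\sigma_m\gamma/5}\sum_{\text{shortest paths}}\ \prod_{\text{interior }x}\frac1{D(x)}+O(\lambda^{N+1}), \tag{17}$$

where $\sigma_m=(-1)^m(\mathcal F_{m-1}-2\mathcal F_m)$.

Every $D(x)$ in (17) is positive by (14), and $D(x)\le25$ on the path of Lemma 1(b). The coefficient of $\lambda^N$ thus has modulus at least $25^{-N}$. At fixed $m$ this gives $\Delta\ge c\lambda^N$. Under (6), we can let $b/\lambda\to\infty$ slowly enough that both terms of (11) vanish. This proves Theorem 1(b). ∎

## IV. Bloch Oscillations

Let $\gamma=0$, fix $\lambda<\lambda_0$, and start the atom in the ground state $\phi$. Apply a constant force in the window (5) along a principal wave vector. The protocol for one period is $p(s)=s$, with $0\le s\le1$.

This protocol is regular. No Bragg line contains the origin, so all crossings are transversal. At $q=1/2$, a degeneracy requires $|1+2x|=1$. Then $1+2x$ has norm 1 and belongs to $\Omega$. Only $\pm1\in\Omega$ are congruent to 1 modulo $2\Lambda$, so exactly two states are degenerate there.

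Since $K(1,0)\delta_{-1}=0$, the vector $u(1)$ is $\phi_{-1}$ up to a phase. Also, $H(k+g)$ is an exact translate of $H(k)$. The estimate of Theorem 1(a) therefore iterates, and the error after $j$ periods is $O(j2^{-N})$.

The mean velocity is $v=2\langle\psi,(k+n)\psi\rangle=g\langle\psi,\nabla_ph\,\psi\rangle$. Because $KJ$ vanishes on $Z$, we have $\nabla_pT=J^\dagger(\nabla_pK)J$. By (9), the velocity in the state $u$ is

$$g\,\mathbf c^\dagger(\nabla_pT)\mathbf c=g\Big[2a\sum_{y\in Y}|\mathbf c_y|^2(p+y)+o(1)\Big].$$

To transfer this to $\psi$, note that $\|(k+n)\psi\|^2\le\langle H\rangle+10\lambda$ and $d\langle H\rangle/dt=\mathbf F\cdot v$. Hence $\|(k+n)\psi\|\le C+Ft$, while $\|(k+n)u\|\le C$. The two velocities differ by $O(j^22^{-N})$, which is $o(g)$ for $j\le2^{N/3}$. For that many periods, $|v|\le Cg$ at all times, and away from the reflections

$$v=2ag\,q(s)+o(g). \tag{18}$$

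The period is $t_B=g/F$. Integrating (18) over half a period gives the spatial amplitude $X_B=[a+o(1)]g^2/4F$. Within (5), $g$ is comparable to $\ln(1/\lambda)/\ln(1/F)$. Therefore

$$v_{\max}\asymp\frac{\ln(1/\lambda)}{\ln(1/F)},\qquad t_B\asymp\frac{\ln(1/\lambda)}{F\ln(1/F)},\qquad X_B\asymp\frac{\ln^2(1/\lambda)}{F\ln^2(1/F)}. \tag{19}$$

In an isolated band of a crystal, $v_{\max}$ is independent of $F$, and both $t_B$ and $X_B$ scale as $1/F$. A small impulse $Ft$, delivered slowly, then produces the velocity given by the effective mass. In the quasicrystal, any fixed impulse produces a velocity that tends to zero as $F\to0$ through the windows (5). This follows because the range of impulses covered, $g2^{N/3}$, diverges. It happens even though the ground state is extended and its effective mass is close to the bare mass.

## V. Spiral Holonomy

Let $p(s)$ be a small circle centered on a corner $q_c$ of $\mathcal D$. It is regular for all but countably many radii and starting angles.

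Each edge crossing carries the current corner to its rotation by $\zeta^2$, or by $\zeta^{-2}$ for the opposite orientation. The interior angle of the decagon is $144^\circ$, so the trajectory closes after five crossings and two circuits. This geometry was identified in Ref. [1].

One circuit contains two or three crossings, and so ends at

$$x=(\zeta^{\pm1}-1)q_c,\qquad|x|=1/\tau.$$

The Hamiltonian has now returned exactly to its initial form. By Theorem 1, the state has changed from $\phi_0+o(1)$ to $\phi_x+o(1)$, up to a phase. The overlap of $\phi_x$ with $\phi_0$ is $w(gx)=o(1)$. The final state is thus asymptotically orthogonal to the initial one, and the lattice has supplied a momentum of magnitude $\tau^{-m-1}$. A second circuit restores the initial state.

By Theorem 1(a), this happens at every large level of one fixed lattice. The loops have size $O(\tau^{-m})$, and the levels followed lie $O(\tau^{-2m})$ above the ground-state energy. Spiral holonomies therefore accumulate at the bottom of the spectrum.

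## VI. Berry Phase

We now find the phase acquired by $u$ at an edge. If $T_{10}$ is replaced by the constant $\mu$, the lower eigenvector of $T$ becomes

$$\hat{\mathbf c}=\big(\cos\vartheta,\,-(\mu/|\mu|)\sin\vartheta\big).$$

The angle $\vartheta$ runs from $o(1)$ to $\pi/2-o(1)$, and $\hat{\mathbf c}^\dagger\hat{\mathbf c}'=0$. By (13), $\mathbf c=z\hat{\mathbf c}+o(1)$, where $z=\hat{\mathbf c}^\dagger\mathbf c$. Differentiating the two projectors also gives

$$|\mathbf c'|+|\hat{\mathbf c}'|\le C\big(1+|\mu|/\Gamma^2+b^N/\Gamma\big).$$

The right side has a bounded integral, since $|\mu|\ge\beta$.

Parallel transport and (9) imply $\mathbf c^\dagger\mathbf c'=o(1)(1+|\mathbf c'|)$. Hence $z'=o(1)(1+|\mathbf c'|+|\hat{\mathbf c}'|)$, and $z$ changes by $o(1)$. Each edge therefore multiplies the state by $-\mu/|\mu|+o(1)$. On the other intervals $\mathbf c'=o(1)$, so they contribute no phase in the limit.

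The five jumps around a corner are rotations of one another by powers of $\zeta$, so they share the same sign in (17). In the limit of Theorem 1(b), the Berry phase of the double circuit is thus

$$\gamma_m=\pm\sigma_m\gamma\pmod{2\pi},\qquad\sigma_m=1,\,2,\,-1,\,3,\,-4,\,7,\,-11,\ldots \tag{20}$$

The sign depends on the corner and the orientation. The case $m=0$ is the result of Ref. [1], which also proposed adding the laser phases at higher orders. Equation (20) establishes that rule and shows that the multipliers are signed Lucas numbers.

## VII. Generalizations

For $\gamma\ne0$, paths of different lengths interfere and the positivity used in Lemma 5 is lost. Analyticity in the depth still limits how often a gap can be anomalously small.

**Theorem 2.** There is an absolute constant $\alpha_0>0$ with the following property. Fix any $\gamma$, a regular protocol with $\nu$ edge crossings, and $0<r<\lambda_0$. For each large $m$ there is an exceptional subset of $(0,r)$ of measure at most $8\nu r^{1+\alpha_0}$. For all other $\lambda\in(0,r)$, the conclusion of Theorem 1(a) holds at level $m$ in the window

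$$(C_1\lambda)^{2N_{m+1}}\le F\le\lambda^{2.1N_m}. \tag{21}$$

Consequently, all but a fraction $8\nu r^{\alpha_0}$ of the depths in $(0,r)$ have infinitely many semiclassical windows.

*Proof.* We use the minimum modulus theorem [15]. Let $G$ be analytic on $|\lambda|\le2er$, with $G(0)=1$ and $|G|\le G_{\max}$. For $0<\kappa<3e/2$, the theorem states that

$$\ln|G(\lambda)|\ge-\left[2+\ln(3e/2\kappa)\right]\ln G_{\max}$$

on $|\lambda|\le r$, outside discs whose radii sum to at most $4\kappa r$.

Limit (A) is uniform in complex $\lambda$. For large $m$, therefore, $\mu$ is analytic on $|\lambda|<1/(2C_0)$, and (9) with $b=C_0|\lambda|$ gives $|\mu|\le(C_0|\lambda|)^N$. Let $G$ be $\mu/\lambda^N$ divided by its value at zero. For $\lambda_0<1/(4eC_0)$, Eq. (17) allows us to take $G_{\max}=(25C_0)^N$.

Choose $\kappa=r^{\alpha_0}$, with $\alpha_0=1/[40\ln(25C_0)]$. Outside a set of measure $8r^{1+\alpha_0}$,

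$$|\mu|\ge\big(c_0\lambda r^{1/40}\big)^N\ge\big(2\lambda^{1.05}\big)^N,$$

where $c_0$ is absolute and $\lambda_0$ has been reduced if necessary. Exclude one such set for each edge crossing. In the window (21) we again have $\varepsilon/\Delta^2\le N^34^{-N}$, and (11) gives the conclusion.

By Fatou's lemma, the depths that are exceptional for all but finitely many $m$ form a set of measure at most $8\nu r^{1+\alpha_0}$. ∎

At a nonexceptional depth and level for the relevant protocol, the arguments of Secs. IV and V apply unchanged.

## VIII. Conclusion

We have proved that a single optical quasicrystal of fixed depth supports infinitely many semiclassical regimes, with all orders of Bragg scattering included. As the force is reduced, the atom is confined to successively smaller decagonal zones. Bloch oscillations then obey the logarithmic laws (19), the velocity produced by a fixed impulse vanishes, and spiral holonomy persists down to the ground-state energy.

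We have not optimized $\lambda_0$, and the forces at high levels are far below those available experimentally. Our estimates concern extended quasiperiodic states and the leading group velocity, so they do not resolve the anomalous velocity. We have not treated the crossovers between windows. It remains open whether the exceptional depths of Theorem 2 can be removed, and whether the hierarchy survives at all depths for which the ground state is extended.
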